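\documentclass{amsart}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Spectra of large random trees by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhamidi, Evans and Sen proved that probability fringe convergence of
random trees forces both the spectral distributions of their adjacency
matrices and the masses of individual eigenvalues to converge, and they
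gave a criterion for the limit to have an atom at a given point. We
give a short proof of this theorem from first principles. A telescoping
sum shows that the proportion of eigenvalues of a tree that are at most
$x$ is exactly the probability that the subtree below a uniform vertex
lies in a certain set depending only on $x$. Convergence, uniformly in
$x$, is then immediate. The argument uses only the first coordinate of
the fringe, and it yields a formula for the limit.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In many models of large random trees, among them random recursive trees,
preferential attachment trees and uniform random trees, a typical vertex
has few descendants, and the frequencies of the shapes that these
descendants form settle down as the tree grows \cite{Ald91}. The main
theorem of Bhamidi, Evans and Sen \cite[Theorem~4.1]{BES12} turns this
local information into information about eigenvalues. Under a hypothesis
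that they call {\em probability fringe convergence}, the {\em spectral
distribution} (the empirical distribution of the eigenvalues of the
adjacency matrix) has a deterministic weak limit, the mass it gives to
any fixed point converges, and a simple condition makes the limiting
mass positive.

We know of two earlier routes to this theorem. The original one discards
the vertices whose subtrees have more than $K$ vertices, finds the
limiting frequencies of the components that remain, bounds the error by
interlacing, and removes the cutoff $K$ by a Cauchy sequence argument.
This is done once for the distribution and once for the point masses.
Elek \cite{Ele08} uses a similar decomposition into small pieces for
graphs of bounded degree. The second route is the general theorem that
local weak convergence of graphs implies uniform convergence of their
spectral distribution functions \cite{BL10, ATV, Bor17}; see
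\cite[Theorem~1]{Sal20} for a statement and \cite{Bor25} for a recent
survey. There the limit comes from the spectral theorem for a possibly
unbounded operator on an infinite graph, and the atoms are controlled by
L\"uck's arithmetic argument for integer matrices.

Our proof replaces approximation by an identity. Deleting the root of a
tree lowers the number of eigenvalues in $(-\infty,x]$ by $0$ or $1$.
Let $B_x$ be the set of rooted trees for which the drop is $1$. Deleting
all the vertices, each before its children, shows that
\begin{equation}
\label{eq:intro}
\#\{\text{eigenvalues} \le x\}
= \#\{v : \text{the subtree below $v$ belongs to } B_x\}.
\end{equation}
So the spectral distribution function at $x$ is the frequency of a set
of subtrees, and such frequencies converge by hypothesis. There is no
cutoff, no double limit, no infinite tree and no arithmetic. The
convergence is automatically uniform in $x$, so the point masses need no
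separate treatment.

The ingredients have precedents. The closest work is that of Dadedzi and
Wagner \cite{DW24}. They delete the root to write the multiplicity of
{\em one fixed eigenvalue} as a sum over subtrees of terms in
$\{-1,0,1\}$, and they deduce central limit theorems for that
multiplicity in recursive and binary increasing trees. We apply their
device to a half-line in place of a point. The change matters because
the limits of the individual multiplicities do not determine the
limiting distribution, or show that there is one, unless they account
for all of the mass. For a single tree, \eqref{eq:intro} is a form of
the Sturm sign count, which appears in the physics literature
\cite{DR85, MD94} and underlies the algorithm of Jacobs and Trevisan
\cite{JT11}. For the positivity of atoms we use the finitely supported
eigenvectors of Kirkpatrick and Eggarter \cite{KE72}, as Golinelli
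\cite[Section~5.1]{Gol03} did for uniform random trees. Our contribution
is the observation, which we have not seen elsewhere, that
\eqref{eq:intro} by itself constructs the limit and proves both
convergence statements of \cite[Theorem~4.1]{BES12}.

Sections~\ref{sec:fringe} and~\ref{sec:results} contain the definitions
and the statement. The whole proof is in Section~\ref{sec:proof}.
Sections~\ref{sec:limit} and~\ref{sec:example} record some by-products.

\section{Fringe convergence of random trees}
\label{sec:fringe}

Write $\T$ for the countable set of finite rooted trees, taken up to
root-preserving isomorphism. For a vertex $v$ of $\bt \in \T$, the {\em
subtree below $v$} is the tree $\bt_v$ formed by $v$ and its
descendants, rooted at $v$. The {\em fringe distribution} of $\bt$ is
the probability measure on $\T$ given by
\[
\pi_{\bt}(\bs) := \frac{\#\{v : \bt_v = \bs\}}{\#\bt},
\qquad \bs \in \T.
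\]

To state the hypothesis of \cite{BES12}, let $v = v_0, \ldots, v_h$ be
the path from $v$ to the root. Erasing its edges splits $\bt$ into trees
$t_0, \ldots, t_h$ with roots $v_0, \ldots, v_h$. Let $\Phi(\bt,\cdot)$
be the law of $(t_0, \ldots, t_h, \ast, \ast, \ldots)$ for a uniformly
chosen $v$. Here $\ast$ is an extra symbol, and the space of sequences
carries the product of the discrete topologies.

\begin{definition}
Random trees $\TT_n \in \T$ converge in the {\em probability fringe
sense} to a random sequence $(\TT^0, \TT^1, \ldots)$ of elements of $\T$
if $\Phi(\TT_n,\cdot)$ converges in probability, for the weak topology,
to the law of that sequence.
\end{definition}

Since $t_0 = \bt_v$ and the indicator of $\{t_0 = \bs\}$ is continuous,
probability fringe convergence implies that
\begin{equation}
\label{eq:hyp}
\pi_n(\bs) := \pi_{\TT_n}(\bs)
\longrightarrow
\pi(\bs) := \prob\{\TT^0 = \bs\}
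\quad \text{in probability, for each } \bs \in \T.
\end{equation}
This is all that we use. It is a strictly weaker condition, as stars
rooted at their centers show. All our limits are deterministic, so
convergence in probability is the same as the convergence in
distribution of \cite{BES12}.

\section{Statement of results}
\label{sec:results}

For a finite forest $\bu$ and $x \in \R$, let $N(\bu,x)$ be the number
of eigenvalues of its adjacency matrix in $(-\infty,x]$, counted with
multiplicity. This is $0$ for the empty forest. For $\bt \in \T$, let
$\bt^\circ$ be the forest of rooted trees left when the root of $\bt$ is
deleted, and put
\[
\xi(\bt,x) := N(\bt,x) - N(\bt^\circ,x).
\]
In the language of perturbation theory, $\xi(\bt,\cdot)$ is Krein's
spectral shift function for the deletion of the root.

\begin{Theorem}
\label{theo:main}
Let $\TT^0$ and $\TT_1, \TT_2, \ldots$ be random elements of $\T$ that
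satisfy \eqref{eq:hyp}, as is the case under probability fringe
convergence. Let $F_n$ be the spectral distribution of $\TT_n$.
\begin{itemize}
\item[(a)] The formula
\[
F((-\infty,x]) = \E[\xi(\TT^0,x)], \qquad x \in \R,
\]
defines a probability measure $F$ on $\R$, and
\[
\Delta_n := \sup_{x \in \R}
\big| F_n((-\infty,x]) - F((-\infty,x]) \big| \longrightarrow 0
\quad \text{in probability.}
\]
In particular, $F_n \to F$ in probability for the weak topology.
\item[(b)] For every $\gamma \in \R$, the mass $F_n(\{\gamma\})$
converges in probability to the constant $c_\gamma := F(\{\gamma\})$.
\item[(c)] If $\gamma$ is an eigenvalue of multiplicity $L > 1$ of a
finite forest $\bu$ of rooted trees, then
\[
c_\gamma \ge (L-1)\, \prob\{(\TT^0)^\circ = \bu\}.
\]
Thus $\gamma$ is an atom of $F$ whenever this probability is positive.
\end{itemize}
\end{Theorem}

\begin{remark}
This contains \cite[Theorem~4.1]{BES12}, where the convergence in (a) is
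weak convergence and the conclusion of (b) is that some limit
$c_\gamma \le F(\{\gamma\})$ exists. When the trees have a local weak
limit, uniform convergence and the equality $c_\gamma = F(\{\gamma\})$
are already known from the general theorem mentioned in
Section~\ref{sec:intro}.
\end{remark}

\section{Convergence of spectral distributions}
\label{sec:proof}

\subsection{Counting eigenvalues one vertex at a time}

\begin{Proposition}
\label{prop:count}
For all $\bt \in \T$ and $x \in \R$,
\[
\xi(\bt,x) \in \{0,1\}
\qquad \text{and} \qquad
N(\bt,x) = \sum_{v \in \bt} \xi(\bt_v,x).
\]
\end{Proposition}

\begin{proof}
The first claim is Cauchy's interlacing inequality, whose proof we
recall. If $A$ is the adjacency matrix of $\bt$, then $N(\bt,x)$ is the
largest dimension of a subspace on which the quadratic form of $A - xI$
is non-positive. Likewise, $N(\bt^\circ,x)$ is the largest dimension of
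such a subspace inside the hyperplane of vectors vanishing at the root.
Intersecting with a hyperplane lowers dimension by at most one.

For the second claim, the components of $(\bt_v)^\circ$ are the subtrees
below the children of $v$, so
\[
\xi(\bt_v,x) = N(\bt_v,x) - \sum_{w \text{ child of } v} N(\bt_w,x).
\]
Sum over $v$. Every vertex other than the root is a child exactly once,
so only $N(\bt,x)$ survives.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}(a)}

Put $B_x := \{\bs \in \T : \xi(\bs,x) = 1\}$. By
Proposition~\ref{prop:count},
\begin{equation}
\label{eq:key}
F_n((-\infty,x]) = \pi_n(B_x)
\qquad \text{and} \qquad
\E[\xi(\TT^0,x)] = \pi(B_x).
\end{equation}
For every $x$, these two numbers differ by at most the total variation
distance
\[
\delta_n := \sup_{B \subseteq \T} |\pi_n(B) - \pi(B)|
= \sum_{\bs \in \T} \big(\pi(\bs) - \pi_n(\bs)\big)_+ .
\]
The term indexed by $\bs$ is at most $\pi(\bs)$ and tends to $0$ in
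probability by \eqref{eq:hyp}. Hence $\E[\delta_n] \to 0$ by dominated
convergence, as in Scheff\'e's lemma.

Each $\TT_n$ has a realization with $\delta_n \le \E[\delta_n]$, so
$x \mapsto \pi(B_x)$ is a uniform limit of distribution functions.
Uniform limits preserve monotonicity, right continuity and the limits at
$\pm\infty$. Therefore this function is the distribution function of a
probability measure $F$, and $\Delta_n \le \delta_n \to 0$ in
probability. \qed

\subsection{Proof of Theorem~\ref{theo:main}(b)}

The mass of a point is the jump of the distribution function there, so
$|F_n(\{\gamma\}) - F(\{\gamma\})| \le 2\Delta_n$. \qed

\subsection{Proof of Theorem~\ref{theo:main}(c)}

Let $\bs$ be the rooted tree with $\bs^\circ = \bu$, and let $v$ be a
vertex of $\TT_n$ whose subtree is $\bs$. In the $\gamma$-eigenspace of
the copy of $\bu$ below $v$, the vectors whose entries at the children
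of $v$ sum to zero form a subspace of dimension at least $L-1$. Extended
by zero, they lie in the $\gamma$-eigenspace of $\TT_n$: the only
outside vertex adjacent to the copy is $v$, and there the eigenvalue
equation reads $0 = 0$. Different choices of $v$ give disjoint copies,
because the subtrees below two distinct vertices are disjoint or
strictly nested, and these all have the same size. Hence
\[
F_n(\{\gamma\}) \ge (L-1)\, \pi_n(\bs).
\]
Let $n \to \infty$, using part (b) and \eqref{eq:hyp}. \qed

\section{Some consequences of the proof}
\label{sec:limit}

The method of \cite{BES12} does not identify $F$. Combining
Theorem~\ref{theo:main}(a) with the classical recursion used in
\cite{MD94, JT11} gives a description in which no eigenvalues have to be
computed. Let $\Lambda$ be the countable set of all eigenvalues of
finite trees.

\begin{Corollary}
\label{cor:fraction}
For $x \in \R \setminus \Lambda$, the recursion
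\[
g(\bt,x) = x - \sum_{w \text{ child of the root}} \frac{1}{g(\bt_w,x)}
\]
defines non-zero numbers $g(\bt,x)$, $\bt \in \T$. The measure $F$ of
Theorem~\ref{theo:main} satisfies $F(\{x\}) = 0$ and
\[
F((-\infty,x]) = \prob\{g(\TT^0,x) > 0\}.
\]
\end{Corollary}

\begin{proof}
For a forest $\bu$ with adjacency matrix $A$, put
$\chi(\bu) := \det(xI - A)$, with the value $1$ for the empty forest.
This number is non-zero and has sign $(-1)^{\#\bu - N(\bu,x)}$. The
Schur complement formula and Cramer's rule give
\[
\frac{\chi(\bt)}{\chi(\bt^\circ)}
= x - \sum_{w \text{ child of the root}}
\frac{\chi((\bt_w)^\circ)}{\chi(\bt_w)}.
\]
By induction $g(\bt,x) = \chi(\bt)/\chi(\bt^\circ)$, which has sign
$(-1)^{1-\xi(\bt,x)}$. The formula now follows from
Theorem~\ref{theo:main}(a). Since $F_n(\{x\}) = 0$ for all $n$, part (b)
gives $F(\{x\}) = 0$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:count} also gives a non-asymptotic inequality. For
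any $\bt, \bt' \in \T$,
\[
\sup_{x \in \R}
\left| \frac{N(\bt,x)}{\#\bt} - \frac{N(\bt',x)}{\#\bt'} \right|
\le \sup_{B \subseteq \T} |\pi_{\bt}(B) - \pi_{\bt'}(B)|.
\]
It is sharp: both sides equal $1/2$ for the trees with one and two
vertices.
\end{remark}

\begin{remark}
Parts (a) and (b) extend to the Laplacian $A - D$, where $D$ is the
diagonal matrix of degrees, provided that $\#\TT_n \to \infty$ in
probability. Following \cite{DW24}, attach to each rooted forest the
matrix $A - D^+$, where $D^+$ is diagonal and records one plus the
number of children of each vertex, and define $N$ and $\xi$ from these
matrices. The matrix of $\bt^\circ$ is again block diagonal and is
obtained from that of $\bt$ by deleting the row and column of the root.
So Proposition~\ref{prop:count} and the proofs of (a) and (b) are
unchanged. For a tree, $A - D$ and $A - D^+$ agree once that row and
column are deleted, so by interlacing their eigenvalue counts differ by
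at most one.
\end{remark}

\section{An example: the random recursive tree}
\label{sec:example}

Because \eqref{eq:key} is exact and linear in $\pi_n$, it can give
explicit error bounds. Let $\TT_n$ be the random recursive tree. This is
the shape of a uniform choice among the $(n-1)!$ {\em increasing trees}
on $\{1,\ldots,n\}$, those whose labels increase away from the root. It
satisfies \eqref{eq:hyp}; see \cite{Ald91} or \cite[Section~3]{BES12}.

\begin{Proposition}
For the random recursive tree and every $n \ge 1$,
\[
\sup_{x \in \R}
\big| \E[F_n((-\infty,x])] - F((-\infty,x]) \big| \le \frac{1}{n+1}.
\]
\end{Proposition}

\begin{proof}
We first recall the standard computation of $\E[\pi_n(\bs)]$ for a tree
$\bs$ with $k < n$ vertices. An increasing tree in which the subtree
below vertex $j$ has shape $\bs$ is specified by the parent of $j$, the
other $k-1$ labels in that subtree, an increasing tree of shape $\bs$ on
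its $k$ labels, and an increasing tree on the remaining labels. The
number of choices is
\[
(j-1) \binom{n-j}{k-1} \cdot (k-1)!\, \prob\{\TT_k = \bs\}
\cdot (n-k-1)!.
\]
Sorting subsets of size $k+1$ by their second smallest element shows
that $\sum_j (j-1)\binom{n-j}{k-1} = \binom{n}{k+1}$. Summing over $j$
and dividing by $n \cdot (n-1)!$ therefore gives
\[
\E[\pi_n(\bs)] = \frac{\prob\{\TT_k = \bs\}}{k(k+1)}.
\]
This does not depend on $n > k$, so it equals $\pi(\bs)$ by
\eqref{eq:hyp}.

If $\#\bs = n$, then
$\E[\pi_n(\bs)] = \prob\{\TT_n = \bs\}/n \ge \pi(\bs)$, and if
$\#\bs > n$, then $\pi_n(\bs) = 0$. The total variation distance between
$\E[\pi_n]$ and $\pi$ is thus
\[
\sum_{\bs \in \T} \big(\pi(\bs) - \E[\pi_n(\bs)]\big)_+
= \sum_{k > n} \frac{1}{k(k+1)} = \frac{1}{n+1}.
\]
Taking expectations in \eqref{eq:key} finishes the proof.
\end{proof}

\end{document}
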